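\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Id}{Id}
\newcommand{\Fol}{\mathop{\textup{F\o l}}\nolimits}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\din}{\partial_{in}}
\newcommand{\dout}{\partial_{out}}
\newcommand{\dedge}{\partial_{edge}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title[Exact F{\o}lner functions and sets on wreath products]{A short determination of the F{\o}lner function and optimal sets of the wreath product $\Z\wr D$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{F{\o}lner function, F{\o}lner sets, lamplighter group, wreath products, isoperimetric inequality}

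\begin{document}

\begin{abstract}
Stankov computed the exact F{\o}lner function of the wreath product $\Z\wr D$, for $D$ a finite group, and showed that the standard F{\o}lner sets are uniquely optimal up to translation.
We give a short, self-contained proof of both results, based on a telescoping product and the inequality of arithmetic and geometric means.
It also removes the restrictions depending on $|D|$: the formula $\Fol(n)=2n|D|^{2(n-1)}$ holds for every $n\geq2$.
\end{abstract}

\maketitle

\section{Introduction}

By F{\o}lner's criterion~\cite{Folner}, a group $G$ with a finite generating set $S$ is amenable exactly when it has finite subsets whose boundary is arbitrarily small compared to their size.
The F{\o}lner function records how large such subsets have to be.
Throughout, $F$ denotes a finite non-empty subset of $G$, and its \textit{inner boundary} $\din F$ consists of the points of $F$ that have a neighbor outside $F$ in the Cayley graph.

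\begin{defi}
For an integer $n\geq1$, the value $\Fol(n)$ of the \textit{F{\o}lner function} is the least size of a set $F$ with $|\din F|/|F|\leq1/n$.
\end{defi}

Most results on this function concern its order of growth.
Coulhon and Saloff-Coste~\cite{CSC} bound it from below in terms of volume growth, Pittet~\cite{Pittet} proves an exponential upper bound for polycyclic groups, and Erschler~\cite{Erschler} finds its order of growth for wreath products under a regularity assumption.
Stankov~\cite{Stankov} obtains exact values for $\Z\wr D$ with $D$ finite, and identifies the sets that attain them.
(As in that paper, the acting group is written on the left.)

The proof in~\cite{Stankov}, the only one we know of, associates to $F$ a directed graph on lamp configurations.
The leaves of that graph are removed by induction, which is where a restriction on $n$ in terms of $|D|$ appears.
The edges are then rearranged to produce an undirected subgraph of a Hamming graph.
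The edge-isoperimetric inequality for Hamming graphs, with its equality case, is derived from Harper's theorem on the hypercube (see~\cite{Harper}) by a double induction and an analysis of Karush--Kuhn--Tucker conditions.
That last part can be shortened with known results.
Lindsey~\cite{Lindsey} solves the edge-isoperimetric problem for Hamming graphs.
Diskin and Samotij~\cite{DS} deduce the required inequality from Han's entropy inequality~\cite{Han}, extending an argument that Boucheron, Lugosi and Massart~\cite[Section~4.4]{BLM} present for the hypercube.
Such a substitution leaves the reduction to Hamming graphs, and its restriction on $n$, in place.

The proof given here takes place in the Cayley graph itself, and uses no auxiliary graph, no induction and no earlier isoperimetric theorem.
We put weights on group elements and multiply them in two ways: along the cosets of $\Z$, and along the cosets of $D$.
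This produces a single chain of inequalities, from which both the bound and the extremal sets can be read off.

Some of the ingredients are borrowed.
Counting boundary points one configuration at a time, and passing between the inner and outer boundary through $F\setminus\din F$, are ideas from~\cite{Stankov}.
The weights are the conditional probabilities behind the usual chain rule proof of Han's inequality, so their use is an elementary form of the method of~\cite{BLM,DS}.
What we add is the observation that the loss on an incomplete coset of $D$ is paid for by the boundary points lying in that same coset.
This is what makes the reduction unnecessary.

\section{Statement of results}

Let $D$ be a finite group and $d=|D|$.
We equip $\Z\wr D$ with the generating set $S_D$ formed by a generator of $\Z$ and all non-trivial elements of $D$.

\begin{thm}\label{thmmain}
The F{\o}lner function of $\Z\wr D$ with respect to $S_D$ satisfies
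$$\Fol(n)=2n\,d^{2(n-1)}\qquad\text{for all }n\geq2.$$
\end{thm}

The extremal sets are built from $Q_n=\{f:\Z\to D\,:\,\supp(f)\subset[\![1,n]\!]\}$.
Put
$$F_n=[\![1,n]\!]\times Q_n,\qquad\overline{F}_n=[\![0,n+1]\!]\times Q_n.$$
Thus $F_n$ is the standard F{\o}lner set, and $\overline{F}_n$ is its union with its outer boundary (see Section~\ref{prel} for the definitions).

\begin{thm}\label{thmlamp}
Let $n\geq2$ and let $F\subset\Z\wr D$ be finite and non-empty.
\begin{enumerate}
\item If $|F|\leq|F_n|$, then
$$\frac{|\dedge F|}{|F|}\geq\frac{|\dout F|}{|F|}\geq\frac2n=\frac{|\dout F_n|}{|F_n|}=\frac{|\dedge F_n|}{|F_n|},$$
and the second inequality is strict unless $F$ is a translate of $F_n$.
\item If $|F|\leq|\overline{F}_n|$, then
$$\frac{|\din F|}{|F|}\geq\frac{2}{n+2}=\frac{|\din\overline{F}_n|}{|\overline{F}_n|},$$
and the inequality is strict unless $F$ is a translate of $\overline{F}_n$.
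\end{enumerate}
In particular, strictness holds whenever $|F|<|F_n|$, respectively $|F|<|\overline{F}_n|$.
\end{thm}

These are Theorems~2.1 and~2.2 of~\cite{Stankov}, where they are stated for $n\geq d$ and $n\geq2(d-1)$ respectively.
Since $\Fol(1)=1$, Theorem~\ref{thmmain} determines the whole function, and its generating series is
$$\sum_{n\geq1}\Fol(n)x^n=\frac{2x}{(1-d^2x)^2}-x.$$
In other words, the polynomial $P_D$ left undetermined in~\cite[Section~2]{Stankov} is zero.
We do not treat the separate result of that paper on the group $BS(1,2)$.

Section~\ref{prel} describes the Cayley graph, and Section~\ref{concepts} introduces the weights.
Both theorems are proved in Section~\ref{mainsection}.

\section{Preliminaries}\label{prel}

A \textit{configuration} is a function $f:\Z\to D$ whose support $\supp(f)=\{x:f(x)\neq\Id_D\}$ is finite.
The group $\Z\wr D$ consists of the pairs $(k,f)$ of an integer and a configuration, with the product
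$$(k,f)(k',f')=\bigl(k+k',\,x\mapsto f(x)f'(x-k)\bigr).$$
Here $\Z$ is identified with the pairs whose configuration is trivial, and $D$ with the pairs $(0,f)$ such that $\supp(f)\subset\{0\}$.
Edges of the Cayley graph correspond to right multiplication by generators, and translates are taken on the left.

\begin{defi}
The \textit{row} of a configuration $f$ is the set $\Z\times\{f\}$.
The \textit{clique} of a point $(k,f)$ is the set of the $d$ points $(k,g)$ such that $g$ agrees with $f$ outside $\{k\}$.
\end{defi}

Rows are the left cosets of $\Z$ and cliques are the left cosets of $D$, so each family partitions the group.
Two distinct points are adjacent if and only if they are consecutive in a row or lie in the same clique.

The \textit{outer boundary} $\dout F$ is the set of points outside $F$ with a neighbor in $F$.
The \textit{edge boundary} $\dedge F$ is the set of edges with exactly one endpoint in $F$.
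Clearly $|\dedge F|\geq|\dout F|$.
We have $\dout F_n=\din\overline{F}_n=\{0,n+1\}\times Q_n$, and each point of this set has exactly one neighbor in $F_n$.
Hence
\begin{equation}\label{standard}
|F_n|=nd^n,\quad|\overline{F}_n|=(n+2)d^n,\quad|\dedge F_n|=|\dout F_n|=|\din\overline{F}_n|=2d^n.
\end{equation}

For $d=1$ the group is $\Z$ and both theorems are immediate (the second even for $n=1$).
Indeed, we then have $|\dout F|\geq2$, and $|\din F|\geq2$ whenever $\din F\neq F$, with equality in each case only for intervals.
From now on, $d\geq2$.

\section{Main concepts of the proof}\label{concepts}

\begin{defi}\label{defweight}
Let $B$ be a finite non-empty set of configurations.
For $k\in\Z$ and $f\in B$, let $B_k(f)$ be the set of those $g\in B$ that agree with $f$ at all positions $x\leq k$.
The \textit{weight} of the point $(k,f)\in\Z\times B$ is
$$p(k,f)=\frac{|B_k(f)|}{|B_{k-1}(f)|}\in(0,1].$$
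\end{defi}

\begin{lemma}\label{weights}
In each row of $\Z\times B$, all but finitely many weights equal $1$, and the product of the weights is $1/|B|$.
For each clique $C$, the sum of the weights on $C\cap(\Z\times B)$ is at most $1$.
\end{lemma}

\begin{proof}
We have $B_k(f)=B$ for $k$ far enough to the left, and $B_k(f)=\{f\}$ for $k$ far enough to the right, so the product along a row telescopes to $1/|B|$.
As $(k,f)$ runs over $C\cap(\Z\times B)$, only the value $f(k)$ varies.
Thus $B_{k-1}(f)$ stays the same, and the sets $B_k(f)$ are disjoint subsets of it.
\end{proof}

We will also use that for integers $1\leq j\leq d$,
\begin{equation}\label{binom}
j^j\geq d^{\,j-(d-j)}.
\end{equation}
This follows from the usual bounds $(d/j)^j\leq\binom{d}{j}=\binom{d}{d-j}\leq d^{\,d-j}$.

\section{The wreath product \texorpdfstring{$\Z\wr D$}{Z wr D}}\label{mainsection}

Both theorems come from one statement, which bounds the size of the boundary of a F{\o}lner set.

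\begin{prop}\label{main}
Let $n\geq2$, and let $F\subset\Z\wr D$ be a finite non-empty set with $|F|\geq\frac n2|\dout F|$.
Then $|\dout F|\geq2d^n$, with equality only if $F$ is a translate of $F_n$.
\end{prop}

\begin{proof}
Let $B$ be the set of configurations whose row contains at least two points of $\dout F$.
Put $b=|B|$, $X=\Z\times B$ and $L=|\dout F\setminus X|$.
A row that meets $F$ has a boundary point just before its first point in $F$, and another just after its last.
So $F\subset X$, and in particular $b\geq1$.
By the definition of $B$,
\begin{equation}\label{rows}
|\dout F|\geq2b+L,\qquad\text{and therefore}\qquad|F|\geq\tfrac n2(2b+L)\geq nb+L.
\end{equation}

Let $C_1,\dots,C_r$ be the cliques that meet $F$, and let $j_i=|C_i\cap X|\geq1$.
The sets $C_i\cap X$ cover $F$, while the sets $C_i\setminus X$ are disjoint subsets of $\dout F\setminus X$.
Hence
\begin{equation}\label{cliques}
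\sum_{i=1}^rj_i\geq|F|\qquad\text{and}\qquad\sum_{i=1}^r(d-j_i)\leq L.
\end{equation}

Give $X$ the weights of Definition~\ref{defweight}.
By Lemma~\ref{weights}, they have product $1/b$ on each of the $b$ rows of $X$.
On $C_i\cap X$ they have sum at most $1$, hence product at most $j_i^{-j_i}$ by the inequality of arithmetic and geometric means.
Using these two facts, and then \eqref{binom}, \eqref{cliques} and \eqref{rows} in turn, we get
\begin{equation}\label{chain}
b^b=\prod_{z\in X}\frac1{p(z)}
\geq\prod_{i=1}^rj_i^{\,j_i}
\geq\prod_{i=1}^rd^{\,j_i-(d-j_i)}
\geq d^{\,|F|-L}
\geq d^{\,nb}.
\end{equation}
Thus $b\geq d^n$, and $|\dout F|\geq2d^n$.

Suppose now that $|\dout F|=2d^n$.
By \eqref{rows} we have $b=d^n$ and $L=0$, and each row of $X$ contains exactly two boundary points.
Then every $j_i$ equals $d$ by \eqref{cliques}, and all inequalities in \eqref{chain} are equalities.
The third of them gives $rd=|F|$, so $F$ is the union of the cliques $C_i$.
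The first then gives
$$p=1/d\ \text{ on }F,\qquad p=1\ \text{ on }X\setminus F.$$
As the weights in a row of $X$ have product $d^{-n}$, each such row contains exactly $n$ points of $F$.
These points are consecutive, since a gap would create a third boundary point.

Let $a$ be the least position at which the configurations of $B$ do not all agree; it exists because $2\leq b<\infty$.
For every $f\in B$ we have $p(k,f)=1$ for $k<a$, and $p(a,f)<1$.
So the points of $F$ start at position $a$ in every row of $X$, that is, $F=I\times B$ with $I=[\![a,a+n-1]\!]$.
Fix $f_0\in B$.
Since $F$ is a union of cliques, $B$ contains the $d^n$ configurations that agree with $f_0$ outside $I$, and since $b=d^n$, it contains no others.
Therefore $F=(a-1,f_0)F_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmlamp}]
The quotients for $F_n$, $\overline{F}_n$ and their translates are given by~\eqref{standard}.
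It remains to show that no other set of the allowed size does as well.

(1) Assume that $|F|\leq nd^n$ and $|\dout F|\leq\frac2n|F|$.
Then $|\dout F|\leq2d^n$, so $F$ is a translate of $F_n$ by Proposition~\ref{main}.

(2) Assume that $|F|\leq(n+2)d^n$ and $|\din F|\leq\frac2{n+2}|F|$.
The set $F'=F\setminus\din F$ is non-empty, and $\dout F'\subset\din F$ because all neighbors of points of $F'$ lie in $F$.
Hence
$$|F'|\geq\tfrac n2|\din F|\geq\tfrac n2|\dout F'|\qquad\text{and}\qquad|\dout F'|\leq|\din F|\leq2d^n.$$
By Proposition~\ref{main}, $|\dout F'|=2d^n$ and $F'$ is a translate of $F_n$.
It follows that $\din F=\dout F'$, so $F=F'\cup\dout F'$ is a translate of $\overline{F}_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
Apply Theorem~\ref{thmlamp}(2) with $2n-2\geq2$ in place of $n$.
The quotient $|\din F|/|F|$ equals $1/n$ for $F=\overline{F}_{2n-2}$, and exceeds $1/n$ for every smaller set.
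Thus $\Fol(n)=|\overline{F}_{2n-2}|=2n\,d^{2(n-1)}$.
\end{proof}

\begin{remark}
Neither theorem extends to $n=1$ in general.
For the first, $\Fol(1)=1$.
For the second, take $d=2$: two consecutive points of a row form a set with the same size as $F_1$ and the same number of outer boundary points, but this set is not a translate of $F_1$.
\end{remark}

\end{document}
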